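\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overline{#1}}

\begin{document}

\title{Triod-like continua and the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an inverse limit of simple triods, with surjective bonding maps, which admits a homeomorphism without fixed points. This solves the problem of whether every triod-like continuum has the fixed point property. The homeomorphism is induced by an exactly commuting sequence of coincidence-free pairs of piecewise linear maps of the triod, whose existence answers a question of Hern\'andez-Guti\'errez and Hoehn. It follows that the arc is the only tree $K$ such that all $K$-like continua have the fixed point property.
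\end{abstract}
\maketitle

\section{Introduction}

Every map of a tree into itself has a fixed point, and an old theme of continuum theory is to decide how much of this survives in inverse limits. For the arc nothing is lost: by a theorem of Hamilton \cite{Ham}, every arc-like continuum has the fixed point property. The reason is that two points moving on an arc cannot exchange their order without meeting. Bing \cite{Bing} asked whether the same conclusion holds for all tree-like continua, a class which contains every one-dimensional plane continuum that does not separate the plane. Bellamy \cite{Bel} showed that it does not. Many variants of his example followed (e.g.\ see \cite{FW,Minc,OR1,OR2}), and an account of the subject can be found in the survey of Hagopian \cite{Hag}.

A convenient way of describing such examples is due to Oversteegen and Rogers \cite{OR1,OR2}. They constructed trees $T_n$ and maps $f_n,g_n\colon T_{n+1}\to T_n$ such that
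\begin{equation}\label{eq:system}
f_n\circ g_{n+1}=g_n\circ f_{n+1}\qquad\text{and}\qquad f_n(t)\neq g_n(t)\ \text{ for all } t\in T_{n+1}.
\end{equation}
The maps $g_n$ then induce a map without fixed points on the inverse limit of the sequence $(T_n,f_n)$. Hern\'andez-Guti\'errez and Hoehn \cite{HH} found a simpler system of this kind, in which the maps have bounded valence. Recently Temur \cite{Tem} used \eqref{eq:system} to disprove Horn's conjecture on commuting maps of compact convex sets.

In the systems of \cite{OR1,OR2,HH} the trees become more complicated at every step. Even in \cite{HH} the number of branch points grows exponentially. As far as we know, no published example is approximated by copies of one tree, and for such continua there are only positive results under restrictions on the bonding maps (e.g.\ see \cite{Marsh}). The basic case is that of the simple triod, the smallest tree on which two points can pass each other. The first question below appears, attributed to Bellamy, as Problem~31 in the continuum theory list of \cite{Pearl}. The second is \cite[Question~1]{HH}.

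\begin{que}\label{q1}
Does every triod-like continuum have the fixed point property? Is this true for $K$-like continua, where $K$ is a fixed tree?
\end{que}

\begin{que}\label{q2}
Is there a system \eqref{eq:system} in which the number of branch points of $T_n$ is bounded? Can all $T_n$ be the same tree, or even the simple triod?
\end{que}

We answer both questions completely. In Theorem~\ref{thm:system} we obtain a system \eqref{eq:system} of piecewise linear surjections of the simple triod. In Theorem~\ref{thm:main} we deduce that some triod-like continuum has a homeomorphism without fixed points. By Corollary~\ref{cor:trees}, Hamilton's theorem extends to no tree other than the arc.

Our construction has some resemblance to the way in which Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha construct maps of dendrites. In \cite[Section~5]{AHNO} the pieces of the space stand in a row. The map moves each piece one place along the row and spreads the piece at the end over the whole space, and the motion is recorded by a shift on finite addresses. In \cite[Section~6]{AHNO} a map is built from an infinite sequence of Markov maps on trees, and finitely many covering relations are handed from each stage to the next. In both constructions the trees grow. We keep the shape of the tree fixed and let the addresses grow instead. Each of our stages is a triod with a Markov rule that moves edges along the legs and spreads the last ones out. What is handed on is a finite family of paths, indexed by addresses, on which the dynamics acts as a shift.

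Such families are introduced in Section~\ref{sec:addresses}. In Section~\ref{sec:rule} we use a given family to map a new triod into the previous stage, and in Section~\ref{sec:family} we find a new family on this triod. Two of our tools are classical. The first is the mountain climbing lemma, used to solve the commutation equations one at a time, much as in the work of Boyce \cite{Boyce} and Huneke \cite{Hun} on commuting interval maps. The second is the marker method of symbolic dynamics \cite{Boyle,Krieger}. We prove the simple versions that we need.

The construction gives no control over embeddings in the plane, so the following case of the plane fixed point problem is not settled here.

\begin{que}
Does every triod-like continuum in the plane have the fixed point property?
\end{que}

\section{Preliminaries}

\subsection{Continua and inverse limits}
A \emph{continuum} is a nonempty compact connected metric space. A \emph{graph} is a finite connected one-dimensional polyhedron, and a \emph{tree} is a graph that contains no circle. A \emph{simple triod} is the union of three arcs, called \emph{legs}, which have one endpoint in common and are otherwise disjoint. We abbreviate ``piecewise linear'' to PL.

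An \emph{$\eps$-map} is a continuous map all of whose fibers have diameter less than $\eps$. A continuum is \emph{$K$-like} if for every $\eps>0$ it has an $\eps$-map onto $K$, and it is \emph{triod-like} if this holds for the simple triod. An inverse limit of copies of $K$ with surjective bonding maps is $K$-like (see \cite[Chapter~II]{Nad}).

For maps $f,g\colon T\to \Gamma$ we put
$$
[g,f]=\set{(t,t')\in T\times T : g(t)=f(t')}.
$$
Thus $f$ and $g$ have no \emph{coincidence point}, that is no $t$ with $f(t)=g(t)$, exactly when $[g,f]$ misses the diagonal.

\subsection{Paths}
By a \emph{path} we always mean a PL map from $I=[0,1]$ to a graph, or to a product of two graphs. We write $uv$ for $u$ followed by $v$, and $\rev u$ for $u$ run backwards. If $f$ is a PL map, then $f(u)$ stands for the path $f\circ u$. A \emph{walk} in a graph is a path obtained by concatenating oriented edges, and its \emph{length} is the number of these edges.

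A \emph{reparametrization} is a PL map $\xi\colon I\to I$ with $\xi(0)=0$ and $\xi(1)=1$. It need not be monotone. We write $u\sim v$ if $u\circ\xi=v\circ\eta$ for some reparametrizations $\xi,\eta$. The next statement is the mountain climbing lemma (see \cite{GPY,Whit}).

\begin{lem}\label{lem:mountain}
For any reparametrizations $\xi,\eta$ there are reparametrizations $\xi',\eta'$ such that $\xi\circ\xi'=\eta\circ\eta'$.
\end{lem}
\begin{proof}
The set $C=\set{(s,t)\in I^2:\xi(s)=\eta(t)}$ is a compact polyhedron containing $(0,0)$ and $(1,1)$. If these points were in different components of $C$, then some arc in $I^2\setminus C$ would join the union of the sides $t=0$, $s=1$ to the union of the sides $s=0$, $t=1$. This is impossible, because $\xi(s)-\eta(t)$ is nonnegative on the first union and nonpositive on the second. Hence there is a PL path $(\xi',\eta')$ in $C$ from $(0,0)$ to $(1,1)$.
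\end{proof}

It follows that $\sim$ is an equivalence relation. It is preserved by concatenation, by reversal and by PL maps. Equivalent paths have the same initial point, terminal point and image. Constant factors can be dropped, and
\begin{equation}\label{eq:zigzag}
u\rev u u\sim u .
\end{equation}
We stress that a factor $u\rev u$ cannot in general be canceled. The following consequence of the definition will keep our families of paths finite.

\begin{lem}\label{lem:absorb}
Let $u,v$ be paths with a common initial point, and let $u'$ be an initial part of $u$. Put $z_1=u'\rev{u'}$, $z_2=v\rev v$ and $z_3=u\rev u$. Suppose that a word $x_1\ldots x_l$ over $\set{1,2,3}$ contains both $2$ and $3$, and that $x_1,x_l\in\set{2,3}$. Then the equivalence class of $z_{x_1}\cdots z_{x_l}$ depends only on $x_1$ and $x_l$.
\end{lem}
\begin{proof}
Let $w=\rev u v$. The product has the form $w\circ\xi$ for a PL map $\xi\colon I\to I$, which equals $0$ in the middle of each factor $z_3$ and equals $1$ in the middle of each factor $z_2$. Hence the part of the product from the middle of a factor $z_3$ to the middle of a later factor $z_2$ is equivalent to $w$. The part from the middle of a factor $z_2$ to the middle of a later factor $z_3$ is equivalent to $\rev w$. Cut the product in the middle of its first and last factors. If $x_1=x_l$, cut it also in the middle of a factor indexed by the other element of $\set{2,3}$. For $(x_1,x_l)=(3,2),(2,3),(3,3),(2,2)$ we obtain $uw\rev v$, $v\rev w\,\rev u$, $uw\rev w\,\rev u$ and $v\rev w w\rev v$, respectively.
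\end{proof}

Let $\Gamma$ be a graph and let $R\subset\Gamma\times\Gamma$. For paths $u,v$ in $\Gamma$ we write $u\to v$ (with respect to $R$) if there is a path $(u',v')$ in $R$ with $u'\sim u$ and $v'\sim v$. This depends only on the classes of $u$ and $v$. If $u\to v$ then $\rev u\to\rev v$. If $u_1\to v_1$ and $u_2\to v_2$, then $u_1u_2\to v_1v_2$ whenever both concatenations are defined.

\begin{lem}\label{lem:net}
Let $f,g\colon T\to\Gamma$ be PL maps of graphs and let $u,v$ be paths in $T$. If $g(u)\sim f(v)$, then $u\to v$ with respect to $[g,f]$.
\end{lem}
\begin{proof}
If $g\circ u\circ\xi=f\circ v\circ\eta$, then $(u\circ\xi,v\circ\eta)$ is a path in $[g,f]$.
\end{proof}

\section{Addresses and families of paths}\label{sec:addresses}

An \emph{address} is a nonempty word over the \emph{digits} $1,2,3$ in which any two consecutive digits form one of the pairs
$$
12,\qquad 23,\qquad 31,\qquad 32 .
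$$
If $x_0x_1\ldots x_n$ is an address and $n\geq1$, then we call $x_1\ldots x_n$ a \emph{successor} of $x_0\ldots x_{n-1}$.

We also use a second alphabet, consisting of nine linearly ordered \emph{colors}. A word or a sequence of colors is \emph{proper} if adjacent colors are different. The next lemma converts proper words into addresses.

\begin{lem}\label{lem:marker}
For every $n\geq 1$ there is a function $\lambda$ from proper words of length $n+17$ to addresses of length $n$ with the following property. If $c_0\ldots c_{n+17}$ is proper, then $\lambda(c_1\ldots c_{n+17})$ is a successor of $\lambda(c_0\ldots c_{n+16})$.
\end{lem}
\begin{proof}
Let $(c_i)_{i\in\mathbb Z}$ be a proper sequence. Going through the colors in increasing order, mark a position $i$ if no neighbor of $i$ with a smaller color is marked. By induction on the color, whether $i$ is marked depends only on $c_{i-8}\ldots c_{i+8}$. No two marked positions are adjacent, and every unmarked position has a marked neighbor. Hence consecutive marked positions differ by $2$ or $3$.

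Put $x_i=3$ if $i$ is marked, $x_i=2$ if $i+1$ is marked, and $x_i=1$ otherwise. Then $(x_i)$ is a concatenation of the words $32$ and $312$, so each of its finite subwords is an address. Moreover, $x_i$ is a function of $c_{i-8}\ldots c_{i+9}$, and this function does not depend on $i$. Every proper word extends to a proper sequence, so we can put $\lambda(c_0\ldots c_{n+16})=x_8\ldots x_{n+7}$.
\end{proof}

Now we describe the object that is handed from one stage to the next.

\begin{defn}
Let $\Gamma$ be a graph, let $R\subset\Gamma\times\Gamma$ and let $n\geq1$. An \emph{$n$-family} for $(\Gamma,R)$ consists of points $q_0,q_1\in\Gamma$ and of paths $W_x$ from $q_0$ to $q_1$, one for each address $x$ of length $n$, such that
$$
W_x\to\rev{W_y}\qquad\text{whenever $y$ is a successor of $x$.}
$$
The family is \emph{full} if every $W_x$ maps $I$ onto $\Gamma$.
\end{defn}

Fix an $n$-family. Subscripts of $q$ are read modulo $2$. For a list $\mathbf x=(x^1,\ldots,x^l)$ of addresses of length $n$, let $W^i(\mathbf x)$ be the path which starts at $q_i$ and runs through $W_{x^1},\ldots,W_{x^l}$, in alternating directions. If $l$ is odd, then this path ends at $q_{i+1}$, and we call it a \emph{string}. The reverse of a string is a string, and so is any concatenation of an odd number of strings. From \eqref{eq:zigzag} and the definition of a family we get the following two facts.
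\begin{enumerate}[(S1)]
\item The class of $W^i(\mathbf x)$ does not change if each entry of $\mathbf x$ is replaced by an odd number of its copies.
\item If each entry of $\mathbf y$ is a successor of the corresponding entry of $\mathbf x$, then $W^i(\mathbf x)\to W^{i+1}(\mathbf y)$.
\end{enumerate}

Any string can be reduced, in a bounded number of steps, to any single path of the family.

\begin{lem}\label{lem:steer}
Let $u_0$ be a string starting at $q_i$, let $y$ be an address of length $n$ and let $j\geq n+4$. Then there are strings $u_1,\ldots,u_j$, where $u_t$ starts at $q_{i+t}$, such that
$$
u_0\to u_1\to\cdots\to u_j\sim W^{i+j}(y).
$$
\end{lem}
\begin{proof}
In the directed graph with arrows $12,23,31,32$, any digit is joined to any digit by a walk of each length at least $5$. So every address of length $n$ can be continued by $j$ further digits in such a way that the last $n$ digits form $y$. Do this for each entry of the list defining $u_0$. Then apply (S2) at every step and (S1) at the end.
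\end{proof}

\section{A Markov rule on the triod}\label{sec:rule}

In this section and the next we fix a graph $\Gamma$, a set $R\subset\Gamma\times\Gamma$ and an $n$-family for $(\Gamma,R)$. Put $L=n+16$. Choose an odd integer $m>L$ and an even integer $r\geq n+6$.

Let $T$ be the simple triod with branch point $o$ whose legs consist of the following edges, listed and oriented away from $o$:
\begin{gather*}
a_1,\ldots,a_{m+1},A_1,\ldots,A_r;\\
b_1,\ldots,b_{m+2},B_2,\ldots,B_{r+1};\\
e_1,e_2,e_3,e_4 .
\end{gather*}
The edges named by small letters form the \emph{core}. The terminal vertex of $a_{m+1}$ will be called the \emph{hub}. We need the following walks in the core:
\begin{gather*}
P=a_1\cdots a_{m+1},\qquad Q=b_1\cdots b_m,\\
B_1=\rev P\,Q\,b_{m+1}b_{m+2},\qquad D=\rev P\,e_1\rev{e_1}\,Q,\\
U_1=D\,\rev Q\,e_1e_2,\qquad U_2=D\,b_{m+1}b_{m+2},\qquad U_3=D\,\rev Q\,e_1e_2e_3e_4 .
\end{gather*}
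The last five of them start at the hub. The walk $B_1$ crosses $o$ directly, whereas $D$ steps aside into the third leg. Note that for every $j\geq1$ both $A_j$ and $B_j$ start at distance $m+j$ from $o$, where distance is the number of edges.

To each edge $\eps$ of the core we assign a walk $\rho(\eps)$ in the core, according to the table below. The last two columns give the distances from $o$ at which $\eps$ and $\rho(\eps)$ start.
$$
\begin{array}{l|l|c|c|c}
\eps&\rho(\eps)&\text{length of }\rho(\eps)&\text{start of }\eps&\text{start of }\rho(\eps)\\ \hline
a_i\ \ (i\leq m+1)&b_{i+1}&1&i-1&i\\
b_i\ \ (i\leq m)&a_{i+1}&1&i-1&i\\
b_{m+1}&D&2m+3&m&m+1\\
b_{m+2}&\rev Q\,e_1e_2e_3e_4&m+4&m+1&m\\
e_1&\rev{a_1}&1&0&1\\
e_2&e_1\rev{e_1}\,Q\,b_{m+1}b_{m+2}&m+4&1&0\\
e_3&\rev{U_2}\,U_1&5m+10&2&m+2\\
e_4&\rev{U_1}\,U_2&5m+10&3&2
\end{array}
$$
We put $\rho(\rev\eps)=\rev{\rho(\eps)}$. For an oriented edge or a walk $\omega$, let $\pi(\omega)$ be the parity of the distance from $o$ to its initial vertex. Since $m$ is odd, the table shows that:
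\begin{enumerate}[(R1)]
\item $\rho(\eps)$ has odd length and $\pi(\rho(\eps))\neq\pi(\eps)$;
\item $\rho(\eps)$ passes through neither $\eps$ nor $\rev\eps$.
\end{enumerate}
The rule $\rho$ does not define a continuous map, because $\rho(a_1)$ and $\rho(b_1)$ start at different vertices. We are going to label the edges by strings in such a way that the labels do not detect this.

Suppose that a string $F(\eps)$ starting at $q_{\pi(\eps)}$ is assigned to each edge $\eps$ of a subtree. Then we extend $F$ to walks in this subtree by reversal and concatenation. This is possible because adjacent vertices have opposite parities. The same convention applies to an assignment $G$ of strings starting at $q_{\pi(\eps)+1}$.

\begin{lem}\label{lem:core}
To each edge $\eps$ of the core one can assign a string $F(\eps)$ starting at $q_{\pi(\eps)}$ in such a way that $F(\eps)\to F(\rho(\eps))$ for all $\eps$, and $F(a_1)=F(b_1)$.
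\end{lem}
\begin{proof}
For $i\leq m$, give both $a_i$ and $b_i$ the first color if $i$ is odd and the second color if $i$ is even. Give the remaining seven colors to the seven edges $a_{m+1},b_{m+1},b_{m+2},e_1,\ldots,e_4$. Denote the color of $\eps$, and of $\rev\eps$, by $c(\eps)$. By the first two rows of the table and (R2), no edge of $\rho(\eps)$ has the color $c(\eps)$.

For each oriented edge $\eps$ of the core we define lists $\Lambda_j(\eps)$ of words of colors. The list $\Lambda_0(\eps)$ has the single entry $c(\eps)$. If $\rho(\eps)=\eps_1\cdots\eps_l$, then $\Lambda_{j+1}(\eps)$ is obtained by joining the lists $\Lambda_j(\eps_1),\ldots,\Lambda_j(\eps_l)$ and writing $c(\eps)$ in front of every entry. Using (R1), we see by induction on $j$ that:
\begin{enumerate}[(i)]
\item $\Lambda_j(\eps)$ has an odd number of entries, and each of them is a proper word of length $j+1$;
\item $\Lambda_j(\rev\eps)$ is the list $\Lambda_j(\eps)$ in the reverse order;
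\item deleting the last color of every entry of $\Lambda_{j+1}(\eps)$ gives the list $\Lambda_j(\eps)$ with each entry replaced by an odd number of its copies.
\end{enumerate}

Let $\lambda$ be the function from Lemma~\ref{lem:marker}. Apply it to each entry of $\Lambda_L(\eps)$, and put
$$
F(\eps)=W^{\pi(\eps)}\bigl(\lambda(\Lambda_L(\eps))\bigr).
$$
By (i) this is a string. By (i) and (ii), the same formula is valid for reversed edges.

Fix an edge $\eps$. Let $\mathbf x$ be the list obtained from $\Lambda_{L+1}(\eps)$ by deleting the last color of each entry and applying $\lambda$. Let $\mathbf y$ be obtained in the same way, but by deleting the first color. By (iii) and (S1) we have $F(\eps)\sim W^{\pi(\eps)}(\mathbf x)$. By the definition of $\Lambda_{L+1}(\eps)$, together with (i) and (R1), we have $F(\rho(\eps))=W^{\pi(\eps)+1}(\mathbf y)$. Each entry of $\mathbf y$ is a successor of the corresponding entry of $\mathbf x$, so (S2) gives $F(\eps)\to F(\rho(\eps))$.

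Finally, $\rho$ sends $a_1\mapsto b_2\mapsto a_3\mapsto\cdots$ and $b_1\mapsto a_2\mapsto b_3\mapsto\cdots$. Since $L+1\leq m$, the lists $\Lambda_L(a_1)$ and $\Lambda_L(b_1)$ consist of the same single word, in which the first two colors alternate. Hence $F(a_1)=F(b_1)$.
\end{proof}

We can now define the maps of the new stage.

\begin{lem}\label{lem:maps}
There are PL maps $f,g\colon T\to\Gamma$ such that $(f(t),g(t))\in R$ for all $t\in T$, and:
\begin{enumerate}[\upshape (a)]
\item $g(\eps)\sim f(\rho(\eps))$ for every edge $\eps$ of the core;
\item $f(a_1)\sim f(b_1)$ and $f(A_1)\sim f(B_1)$;
\item $g(A_j)\sim f(B_{j+1})$ for $1\leq j\leq r$;
\item $g(B_j)\sim f(A_{j+1})$ for $1\leq j<r$, while $g(B_r)\sim f(\rev{A_r})$ and $g(B_{r+1})\sim f(A_r)$.
\end{enumerate}
If the given family is full, then $f$ and $g$ are surjective.
\end{lem}
\begin{proof}
Take $F$ from Lemma~\ref{lem:core}, and put $G(\eps)=F(\rho(\eps))$ for the edges of the core. By (R1), $G(\eps)$ is a string starting at $q_{\pi(\eps)+1}$. We extend $F$ and $G$ to the other edges.

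The walk $B_1$ lies in the core and has odd length $2m+3$. So $F(B_1)$ and $G(B_1)$ are already defined, and they are strings starting at $q_{m+1}$ and $q_{m+2}$. Put
$$
F(A_1)=F(B_1),\qquad F(A_2)=G(B_1).
$$
Let $y$ and $y'$ be the two addresses of length $n$ in which the digits $2$ and $3$ alternate. Each of them is a successor of the other. Since $r$ is even and $r-2\geq n+4$, Lemma~\ref{lem:steer} allows us to choose the strings $F(A_3),\ldots,F(A_r)$ and $F(B_2),\ldots,F(B_r)$, with the required initial points, so that
\begin{align*}
F(A_1)\to F(B_2)\to F(A_3)\to\cdots\to F(B_r)&\sim W^{m+r}(y'),\\
F(A_2)\to F(B_3)\to F(A_4)\to\cdots\to F(A_r)&\sim W^{m+r}(y).
\end{align*}
Put $F(B_{r+1})=W^{m+r+1}(y')$. By (S2) we also have
$$
F(A_r)\to F(B_{r+1}),\qquad F(B_r)\to F(\rev{A_r}),\qquad F(B_{r+1})\to F(A_r).
$$
Define $G(A_j)=F(B_{j+1})$ for $1\leq j\leq r$ and $G(B_j)=F(A_{j+1})$ for $2\leq j<r$. Define also $G(B_r)=F(\rev{A_r})$ and $G(B_{r+1})=F(A_r)$.

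Now for every edge $\eps$ of $T$ the strings $F(\eps)$ and $G(\eps)$ start at $q_{\pi(\eps)}$ and $q_{\pi(\eps)+1}$, and $F(\eps)\to G(\eps)$. Choose a path $(u,v)$ in $R$ with $u\sim F(\eps)$ and $v\sim G(\eps)$, and use it as the restriction of $(f,g)$ to $\eps$. Every vertex of parity $i$ is sent to $(q_i,q_{i+1})$, so these restrictions fit together. For each walk $\omega$ we have $f(\omega)\sim F(\omega)$ and $g(\omega)\sim G(\omega)$, which gives (a)--(d). If the family is full, then every string maps onto $\Gamma$, and hence so do $f$ and $g$.
\end{proof}

\section{A family of paths on the triod}\label{sec:family}

We keep the notation of the previous section and fix maps $f,g$ as in Lemma~\ref{lem:maps}. Our goal is to find a full family for $(T,[g,f])$. Its paths will be composed of loops based at the hub and of two \emph{tails}
$$
\alpha=A_1\cdots A_r,\qquad \beta=B_1\cdots B_{r+1},
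$$
which lead from the hub to the ends of the two long legs. Let $\alpha_j=A_1\cdots A_j$ for $1\leq j\leq r$, and let $\beta_j=B_1\cdots B_j$ for $1\leq j\leq r+1$. For larger $j$ put $\alpha_j=\alpha$ and $\beta_j=\beta$, respectively. Let $\alpha_0=\beta_0$ be the constant path at the hub. Finally, define the following loops at the hub:
\begin{gather*}
Z_x=U_x\rev{U_x}\quad(x=1,2,3),\\
Z_1'=Z_2,\qquad Z_2'=Z_3,\qquad Z_3'=Z_2Z_1Z_2 .
\end{gather*}
Applying \eqref{eq:zigzag} to the path $\rev{U_2}U_1$, we get
\begin{equation}\label{eq:band}
Z_2Z_1Z_2Z_1Z_2\sim Z_2Z_1Z_2 .
\end{equation}

Put $H=f(B_1)$. By Lemma~\ref{lem:maps}(b) we also have $H\sim f(A_1)$. Thus $H$ can be read in two ways, as the beginning of either tail. The whole construction depends on this choice.

\begin{lem}\label{lem:images}
For all $x\in\set{1,2,3}$ and $j\geq0$ the following conditions hold:
\begin{enumerate}[\upshape (i)]
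\item $g(Z_x)\sim \rev H\,f(Z_x')\,H$;
\item $H\,g(\alpha)\sim f(\beta)$ and $H\,g(\beta)\sim f(\alpha)$;
\item $H\,g(\alpha_j\rev{\alpha_j})\,\rev H\sim f(\beta_{j+1}\rev{\beta_{j+1}})$ and $H\,g(\beta_j\rev{\beta_j})\,\rev H\sim f(\alpha_{j+1}\rev{\alpha_{j+1}})$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:maps}(a) and the table,
$$
g(\rev Qe_1)\sim f(\rev P),\qquad g(\rev{e_1})\sim f(a_1),\qquad g(P)\sim f(b_2\cdots b_{m+2}).
$$
Since $f(a_1)\sim f(b_1)$, it follows that
$$
g(\rev D)=g(\rev Qe_1\rev{e_1}P)\sim f(\rev P\,b_1b_2\cdots b_{m+2})=H .
$$
The table also gives
\begin{align*}
g(\rev Qe_1e_2)&\sim f(\rev P\,e_1\rev{e_1}\,Q\,b_{m+1}b_{m+2})=f(U_2),\\
g(b_{m+1}b_{m+2})&\sim f(D\,\rev Q\,e_1e_2e_3e_4)=f(U_3),\\
g(\rev Qe_1e_2e_3e_4)&\sim f(U_2\rev{U_2}\,U_1\rev{U_1}\,U_2)=f(Z_2Z_1U_2).
\end{align*}
Hence $g(U_1)\sim\rev Hf(U_2)$, $g(U_2)\sim\rev Hf(U_3)$ and $g(U_3)\sim\rev Hf(Z_2Z_1U_2)$. Together with \eqref{eq:band}, this proves (i).

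By Lemma~\ref{lem:maps}(c) we have $H\,g(\alpha_j)\sim f(\beta_{j+1})$ for all $j\geq0$. Reading $H$ as $f(A_1)$ and using Lemma~\ref{lem:maps}(d), we get $H\,g(\beta_j)\sim f(\alpha_{j+1})$ for $j<r$. For the last two edges we get
$$
H\,g(\beta_r)\sim f(\alpha\rev{A_r}),\qquad H\,g(\beta)\sim f(\alpha\rev{A_r}A_r)\sim f(\alpha),
$$
because $\alpha$ ends with $A_r$. This proves (ii), and all of (iii) except its second part for $j=r$. That case follows from $\alpha\rev{A_r}A_r\rev\alpha\sim\alpha\rev\alpha$.
\end{proof}

Informally, when $g$ is applied repeatedly, an excursion along a tail grows between any two consecutive loops $Z_x$. We may choose along which tail it starts, and afterwards it alternates between the tails. To keep track of this, we add letters $s_0,s_1,s_2,\ldots$ to the digits and define a substitution $\Sigma$ by
$$
\Sigma(1)=2,\qquad\Sigma(2)=3,\qquad\Sigma(3)=2\,s_0\,1\,s_0\,2,\qquad\Sigma(s_j)=s_{j+1}.
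$$
A \emph{side word} is a word of the form $x_1s_{j_1}x_2s_{j_2}\ldots x_ls_{j_l}$, where the $x_i$ are digits. The substitution $\Sigma$ takes side words to side words.

For any word $w$ in our letters, let $[w]_A$ be the loop at the hub obtained by replacing each digit $x$ by $Z_x$ and each $s_j$ by $\alpha_j\rev{\alpha_j}$. Define $[w]_B$ in the same way, using $\beta_j\rev{\beta_j}$. Note that $[\Sigma(x)]_A\sim Z_x'\sim[\Sigma(x)]_B$ for every digit $x$. For a side word $w$ put
$$
S_A(w)=\rev\alpha\,[w]_A,\qquad S_B(w)=\rev\beta\,[w]_B .
$$
These are paths from the ends of the long legs to the hub.

\begin{lem}\label{lem:side}
For every side word $w$ we have
$$
g(S_A(w))\,\rev H\sim f(S_B(\Sigma (w)))\qquad\text{and}\qquad g(S_B(w))\,\rev H\sim f(S_A(\Sigma (w))).
$$
\end{lem}
\begin{proof}
By Lemma~\ref{lem:images}(i) and (iii), for every digit $x$ and every $j\geq0$,
$$
g([xs_j]_A)\,\rev H\sim\rev H\,f(Z_x')\,H\,g(\alpha_j\rev{\alpha_j})\,\rev H\sim\rev H\,f([\Sigma(xs_j)]_B).
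$$
Applying this repeatedly from the right, we get $g([w]_A)\,\rev H\sim\rev H\,f([\Sigma (w)]_B)$. It remains to note that $g(\rev\alpha)\,\rev H\sim f(\rev\beta)$ by Lemma~\ref{lem:images}(ii). The second equivalence is proved in the same way, with $A$ and $B$ exchanged.
\end{proof}

Side words grow under $\Sigma$, but the next lemma shows that their old parts can be forgotten. Put $k=r+1$.

\begin{lem}\label{lem:forget}
Let $w$ be a side word which contains both $2$ and $3$, and whose first and last digits belong to $\set{2,3}$. Then the classes of $S_A(\Sigma^k(w))$ and $S_B(\Sigma^k(w))$ depend only on these two digits.
\end{lem}
\begin{proof}
For a digit $x$ put $z_x=\rev\alpha\,[\Sigma^k(x)]_A\,\alpha$. For every $j\geq 0$ the letter $\Sigma^k(s_j)=s_{j+k}$ is replaced by $\alpha\rev\alpha$. So if $x_1,\ldots,x_l$ are the digits of $w$, then
$$
S_A(\Sigma^k(w))\sim z_{x_1}\cdots z_{x_l}\,\rev\alpha .
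$$
Each word $\Sigma^k(x)$ is a palindrome with a digit in the middle, and each letter is replaced by a path of the form $u\rev u$. Hence $z_x=u_x\rev{u_x}$, where $u_x$ is the part of $z_x$ up to the middle of the loop corresponding to the middle digit. We have
$$
\Sigma^k(3)=\Sigma^k(1)\,s_{k-1}\,\Sigma^{k-1}(1)\,s_{k-1}\,\Sigma^k(1),
$$
so $u_1$ is an initial part of $u_3$. The claim for $S_A$ now follows from Lemma~\ref{lem:absorb}. The proof for $S_B$ is the same, with $\beta$ in place of $\alpha$.
\end{proof}

We are in a position to complete the inductive step.

\begin{thm}\label{thm:step}
Let $\Gamma$ be a graph, let $R\subset\Gamma\times\Gamma$, and suppose that $(\Gamma,R)$ has an $n$-family. Then there are a simple triod $T$ and PL maps $f,g\colon T\to\Gamma$ such that:
\begin{enumerate}[\upshape (i)]
\item $(f(t),g(t))\in R$ for all $t\in T$;
\item $(T,[g,f])$ has a full $n'$-family for some $n'$;
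\item if the given family is full, then $f$ and $g$ are surjective.
\end{enumerate}
\end{thm}
\begin{proof}
Take $T,f,g$ as above. By Lemma~\ref{lem:maps}, only (ii) needs a proof. To each address of length two we assign a side word:
$$
p(12)=2s_0,\qquad p(23)=3s_0,\qquad p(31)=2s_0,\qquad p(32)=2s_01s_0 .
$$
These words involve no $s_j$ with $j>0$, so the paths $[p(xy)]_A$ and $[p(xy)]_B$ coincide, and we denote them by $[p(xy)]$. For each address $xy$ of length two,
\begin{equation}\label{eq:middle}
Z_x'\sim[p(xy)]\;Z_y\;\rev{[p(xy)]}.
\end{equation}
Indeed, for $12$ and $23$ this says that $Z_y\sim Z_yZ_yZ_y$, which holds by \eqref{eq:zigzag}. For $31$ it is the definition of $Z_3'$, and for $32$ it is \eqref{eq:band}.

Let $N=k+2$ and $n'=N+1$. Put $w_A=2s_03s_0$ and $w_B=3s_02s_0$. For an address $x=x_0\ldots x_N$ write $p_i=p(x_{i-1}x_i)$, and define side words
\begin{align*}
w_A(x)&=\Sigma^N(w_A)\,\Sigma^{N-1}(p_1)\,\Sigma^{N-2}(p_2)\cdots\Sigma(p_{N-1})\,p_N,\\
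w_B(x)&=\Sigma^N(w_B)\,\Sigma^{N-1}(p_1)\,\Sigma^{N-2}(p_2)\cdots\Sigma(p_{N-1})\,p_N .
\end{align*}
The new family consists of the paths
$$
V_x=S_A(w_A(x))\;Z_{x_N}\;\rev{S_B(w_B(x))}.
$$
They all run from the terminal point of $\alpha$ to the terminal point of $\beta$. If a word contains both $2$ and $3$, then so does its image under $\Sigma$. In particular $w_A(x)$ contains the digit $3$, so $V_x$ runs through $\alpha$, $\beta$ and $Z_3$. These three paths cover $T$.

Let $y=x_1\ldots x_{N+1}$ be a successor of $x$, and put $p_{N+1}=p(x_Nx_{N+1})$. We claim that $g(V_x)\sim f(\rev{V_y})$. Using Lemma~\ref{lem:images}(i), then Lemma~\ref{lem:side}, and then \eqref{eq:middle}, we obtain
\begin{align*}
g(V_x)&\sim g(S_A(w_A(x)))\,\rev H\;f(Z'_{x_N})\;H\,\rev{g(S_B(w_B(x)))}\\
&\sim f\Bigl(S_B(\Sigma (w_A(x)))\;Z'_{x_N}\;\rev{S_A(\Sigma (w_B(x)))}\Bigr)\\
&\sim f\Bigl(S_B(\Sigma (w_A(x))\,p_{N+1})\;Z_{x_{N+1}}\;\rev{S_A(\Sigma (w_B(x))\,p_{N+1})}\Bigr).
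\end{align*}
Put $v=\Sigma^{N-2}(p_3)\cdots\Sigma(p_N)\,p_{N+1}$. Since $N=k+2$, we have
\begin{align*}
\Sigma (w_A(x))\,p_{N+1}&=\Sigma^k\bigl(\Sigma^3(w_A)\,\Sigma^2(p_1)\,\Sigma(p_2)\bigr)\,v,\\
w_B(y)&=\Sigma^k\bigl(\Sigma^2(w_B)\,\Sigma(p_2)\bigr)\,v .
\end{align*}
Compare the two side words to which $\Sigma^k$ is applied here. Both contain $2$ and $3$. Both start with $3$, because $\Sigma$ changes a first digit $2$ into $3$ and a first digit $3$ into $2$. Both have the same last digit as $\Sigma(p_2)$, and this digit is $2$ or $3$. So Lemma~\ref{lem:forget} gives
$$
S_B(\Sigma (w_A(x))\,p_{N+1})\sim S_B(w_B(y)).
$$
The same argument, with $A$ and $B$ exchanged and with first digit $2$, gives
$$
S_A(\Sigma (w_B(x))\,p_{N+1})\sim S_A(w_A(y)).
$$
Since $Z_{x_{N+1}}$ is its own reverse, we conclude that
$$
g(V_x)\sim f\Bigl(S_B(w_B(y))\;Z_{x_{N+1}}\;\rev{S_A(w_A(y))}\Bigr)=f(\rev{V_y}),
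$$
as claimed. By Lemma~\ref{lem:net}, $V_x\to\rev{V_y}$ with respect to $[g,f]$. Hence the paths $V_x$ form a full $n'$-family.
\end{proof}

\section{Fixed points on triod-like continua}\label{sec:main}

It remains to start the induction and to pass to the limit. We begin with the answer to Question~\ref{q2}.

\begin{thm}\label{thm:system}
Let $T$ be the simple triod. There are PL surjections $f_n,g_n\colon T\to T$, $n\geq0$, such that for every $n$ we have $f_n\circ g_{n+1}=g_n\circ f_{n+1}$, and the maps $f_n,g_n$ have no coincidence point.
\end{thm}
\begin{proof}
Let $\Gamma_0$ be the union of three arcs from $q_0$ to $q_1$ which meet only at these two points. Parametrize the arcs by injective paths $W_1,W_2,W_3$, and put
$$
R_0=\set{(W_x(t),W_y(1-t)) : t\in I,\ x\neq y}.
$$
Then $R_0$ misses the diagonal. No digit is its own successor, so $W_1,W_2,W_3$ form a $1$-family for $(\Gamma_0,R_0)$.

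Apply Theorem~\ref{thm:step} repeatedly. We obtain simple triods $\Gamma_1,\Gamma_2,\ldots$ and PL maps $f_n,g_n\colon\Gamma_{n+1}\to\Gamma_n$ such that, with $R_{n+1}=[g_n,f_n]$,
$$
(f_n(t),g_n(t))\in R_n\qquad\text{for all } n\geq 0\text{ and } t\in\Gamma_{n+1}.
$$
For $n\geq1$ these maps are surjective. The condition $(f_{n+1}(t),g_{n+1}(t))\in R_{n+1}$ means that $g_n(f_{n+1}(t))=f_n(g_{n+1}(t))$. If $R_n$ misses the diagonal, then $f_n$ and $g_n$ have no coincidence point, and so $R_{n+1}$ misses the diagonal too. Thus none of the pairs has a coincidence point. Finally, discard $\Gamma_0$, shift the indices by one, and identify each of the triods with $T$ by a PL homeomorphism.
\end{proof}

The maps $g_n$ induce a map without fixed points on the inverse limit of $(T,f_n)$. By using both sequences in the bonding maps, we can make the induced map invertible.

\begin{thm}\label{thm:main}
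There is a triod-like continuum $X$ and a homeomorphism $\varphi\colon X\to X$ without fixed points.
\end{thm}
\begin{proof}
Take the maps from Theorem~\ref{thm:system} and let
$$
X=\set{(t_n)_{n\geq0}\in T^{\mathbb N} : t_n=f_{2n}(g_{2n+1}(t_{n+1}))\text{ for all }n}.
$$
This is an inverse limit of simple triods with surjective bonding maps, so it is a triod-like continuum. For $t=(t_n)\in X$ put
$$
\varphi(t)_n=g_{2n}(g_{2n+1}(t_{n+1})),\qquad\psi(t)_n=f_{2n}(f_{2n+1}(t_{n+1})).
$$
Consider a composition $h_i\circ h_{i+1}\circ\cdots\circ h_j$, where each $h_l$ is $f_l$ or $g_l$. By the commutation relations, it depends only on $i$, $j$ and the number of factors of each kind. It follows that $\varphi$ and $\psi$ map $X$ continuously into itself, and that $\psi(\varphi(t))=\varphi(\psi(t))=t$. So $\varphi$ is a homeomorphism.

If $\varphi(t)=t$, then $g_0(g_1(t_1))=t_0=f_0(g_1(t_1))$. Hence $g_1(t_1)$ is a coincidence point of $f_0$ and $g_0$, which is impossible.
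\end{proof}

The same continuum answers Question~\ref{q1} for all trees at once.

\begin{cor}\label{cor:trees}
Let $K$ be a tree. Then all $K$-like continua have the fixed point property if and only if $K$ is an arc.
\end{cor}
\begin{proof}
If $K$ is an arc, this is Hamilton's theorem \cite{Ham}. Otherwise $K$ contains a simple triod $T$. We show that the continuum $X$ from Theorem~\ref{thm:main} is $K$-like. Given $\eps>0$, take an $\eps$-map of $X$ onto $T$. By compactness there is $\delta>0$ such that its composition with any $\delta$-map defined on $T$ is again an $\eps$-map. So it is enough to find a $\delta$-map of $T$ onto $K$.

The tree $K$ is the union of $T$ and finitely many pairwise disjoint trees $K_i$, each of which meets $T$ in a single point $t_i$. Choose pairwise disjoint short arcs $J_i$ of diameter less than $\delta$, each properly contained in a leg of $T$ and having $t_i$ as an endpoint. There is a map of $T$ onto itself which collapses each $J_i$ to $t_i$ and has no other nondegenerate fibers. Redefine it on each $J_i$ as a loop based at $t_i$ whose image is $K_i$. The resulting map is onto $K$, and each of its fibers is either a point or a subset of some $J_i$.
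\end{proof}

\end{document}
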